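# The polynomial ansatz for quadratic $R$-matrix algebras is forced

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koornwinder and Kuznetsov realized the quadratic algebras QISM I and QISM II by ordinary differential operators, under the ansatz that the $L$-operator has rank one in the spectral parameter. We prove that this ansatz is forced, whatever the orders of the operators. This follows from a dichotomy: every irreducible representation with nonzero quantum determinant is either faithful or, up to a scalar factor, polynomial in the spectral parameter. No highest weight or finiteness hypothesis is needed. We prove the dichotomy for all prime quotients, and also for the Yangian of $\mathfrak{sl}_n$.

## 1. Introduction

### 1.1. Setting

Let $R$ be a nonzero $\mathbb C$-algebra, let $\mathsf P$ be the flip of $\mathbb C^2\otimes\mathbb C^2$, and let
$$L(u)=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix}\in \mathrm{Mat}_2\big(R((u^{-1}))\big).$$
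Put $x=u-v$ and $s=u+v-1$. The two relations studied in [KK] are
$$(x+\mathsf P)L_1(u)L_2(v)=L_2(v)L_1(u)(x+\mathsf P),\tag{I}$$
$$(x+\mathsf P)L_1(u)(s+\mathsf P)L_2(v)=L_2(v)(s+\mathsf P)L_1(u)(x+\mathsf P).\tag{II}$$
In type II one also imposes unitarity: $B$ and $C$ are even, and $2uD(u)=A(u)-(2u+1)A(-u)$. The quantum determinant is defined by
$$\Delta(u-\tfrac12)=\begin{cases}A(u)D(u-1)-B(u)C(u-1)&\text{(I)},\\ -A(u)A(1-u)-B(u)C(u-1)&\text{(II)}.\end{cases}$$

Set $e=1$ in type I and $e=2$ in type II. An **$L$-operator** is a solution such that, for some integer $N$,
$$L(u)=u^{eN}\big(K+O(u^{-1})\big),\qquad K\in\mathrm{Mat}_2(\mathbb C),\quad K_{21}=1,\qquad 0\ne\Delta\in\mathbb C((u^{-1})).$$
As in [KK], we thus take the central quantities $K$ and $\Delta$ to be scalar. The condition $K_{21}=1$ is their normalization $\gamma=1$. Any $K\neq0$ can be brought to this form, by row and column operations in type I and by conjugation in type II, where $K$ is traceless.

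*We always assume that the coefficients of $L$ generate $R$.* A **rescaling** is multiplication of $L$ by a monic series in $\mathbb C((u^{-e}))$. It gives another $L$-operator over the same algebra.

Let $\mathcal Y=\mathcal Y(K,\Delta)$ be the universal algebra carrying an $L$-operator with given $K$ and $\Delta$. In type I with $K$ invertible, this is the Yangian $Y(\mathfrak{sl}_2)$.

We say that $L$ has **rank $N$** if $L(u)$ (type I) or $(u-\frac12)L(u)$ (type II) is a polynomial. In type II we also require the residue $\delta$ of $A$ at $\frac12$ to be scalar. This is automatic over a domain, since $\delta^2$ is the coefficient of $u^{-2}$ in $\Delta$. Let $\mathcal A_N$ be the universal algebra carrying an $L$-operator of rank $N$ with given $K$, $\Delta$ and, in type II, $\delta$.

### 1.2. Previous results

Koornwinder and Kuznetsov [KK] *assume* rank one. They list realizations by ordinary differential and integro-differential operators, and show that these shift the parameters of the Gauss hypergeometric function and its limits.

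Polynomial $L$-operators of higher rank, and the corresponding truncated algebras, have been constructed and studied in [Sk1, GKLO, BK, FPT, CRVZ, LPTTW, LWW].

The strongest results I know in the converse direction, deducing polynomiality, concern highest weight modules.

- Finite-dimensional irreducible Yangian modules are polynomial up to rescaling, by Tarasov [Ta] and Drinfeld [Dr]. See Molev and Ragoucy [MR] for reflection algebras.
- A Verma module over $Y(\mathfrak{sl}_2)$ is reducible exactly when its highest weight is rational, by Billig, Futorny and Molev [BFM].
- Every irreducible module in category $\mathcal O$ of a shifted Yangian factors through a truncation, by Hernandez and Zhang [HZ].

For arbitrary ideals, Biswal and Sierra [BS] proved that every proper quotient of the undeformed algebra $U(\mathfrak g[z])$ has polynomial growth.

### 1.3. New results

A prime algebra $R$ has an *extended centroid* $Z$. This field is the centre of its central closure $RZ$ [BMM, §2.3]. If $R$ has countable dimension and a faithful irreducible module, then $Z=\mathbb C$ by Dixmier's form of Schur's lemma.

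**Theorem A.** *Let $L$ be an $L$-operator of type I or II over a prime algebra $R$. Exactly one of the following holds.*

*(a) The non-leading coefficients of $C$, as a series in $u^{-e}$, are algebraically independent, and $\mathcal Y\to R$ is an isomorphism.*

*(b) There is a monic $g\in Z((u^{-e}))$ such that $g(u)L(u)$ is a polynomial in $u$.*

*In particular, in every non-faithful irreducible representation of $\mathcal Y$, a rescaling of $L$ is polynomial.*

**Theorem B.** *Let $L$ have rank $N$, and suppose that no product $C(c_1)\cdots C(c_k)$ with $c_i\in\mathbb C$ is zero. Then $\mathcal A_N\to R$ is an isomorphism. The coefficients of $C$ generate a polynomial ring in $N$ variables over which $R$ is free, and $\operatorname{GKdim}R=2N$.*

**Corollary C.** *Let $R$ be a domain. Assume that $Z=\mathbb C$, or that some rescaling of $L$ is polynomial. Then either $R\cong\mathcal Y$, or a rescaling of $L$ has rank $N$ and $R\cong\mathcal A_N$. If $R$ consists of differential operators on a smooth irreducible affine variety $V$, then the second case holds with $N\le\dim V$.*

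**Theorem D.** *Let $L$ be an $L$-operator of type I or II whose coefficients are ordinary differential or formal pseudo-differential operators with meromorphic coefficients, of arbitrary orders. If they do not all commute, then a rescaling of $L$ has rank one, and it represents $\mathcal A_1$ faithfully.*

Thus the rank-one hypothesis can be deleted from the classifications in [KK]. Allowing higher-degree, rational or formal dependence on $u$ produces only rescalings.

**Theorem E.** *Let $T(u)$ be the generating matrix of $Y(\mathfrak{sl}_n)=Y(\mathfrak{gl}_n)/(\operatorname{qdet}T-1)$, where $n\geq2$. In the quotient by any nonzero prime ideal, $g(u)T(u)$ is polynomial for some monic $g\in Z((u^{-1}))$. Hence every non-faithful irreducible representation comes, by rescaling, from a truncation $Y(\mathfrak{gl}_n)/(T_{ij}^{(r)}:r>N)$.*

These truncations are finite $W$-algebras [BK].

To my knowledge Theorems A, D and E are new. For type I with $K$ invertible, Theorem B is close to known Gelfand–Tsetlin theory [FMO], and I claim no novelty in that case. Section 7 also answers two questions raised in [KK]. Solutions with $\Delta=0$, and type II solutions whose leading power of $u$ is odd, are not treated.

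## 2. Currents

In Sections 2–4 we rescale so that $L=K+O(u^{-1})$. We derive current relations of Drinfeld's kind (compare [Dr, LWW]) in the form we need.

A prime denotes the argument $v$. All identities take place in $R[[u^{-1},v^{-1}]][u,v]$. In this ring one may cancel nonzero scalar polynomials and substitute $v=\pm u+c$. In components, (I) and (II) read respectively
$$x[L_{ij},L'_{kl}]=L'_{kj}L_{il}-L_{kj}L'_{il},\tag{1}$$
$$\begin{aligned}xs[L_{ij},L'_{kl}]={}&s(L'_{kj}L_{il}-L_{kj}L'_{il})+x\big(\delta_{il}(L'L)_{kj}-\delta_{kj}(LL')_{il}\big)\\&+\delta_{ij}(L'L-LL')_{kl}.\end{aligned}\tag{2}$$
Both give $[C,C']=0$. Write
$$\log C(u)=\sum_{r\ge1}\frac{t_r}{r}u^{-er}.$$
Let $\Gamma=\mathbb C[t_1,t_2,\dots]$ be the abstract polynomial ring, and let $\mathfrak a$ be the kernel of $\Gamma\to R$. Put
$$a=AC^{-1},\qquad b=BC^{-1},\qquad d=DC^{-1},\qquad H(y)=\frac{\Delta(y)}{C(y+\frac12)C(y-\frac12)}\in\Gamma[[y^{-1}]].$$
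Since $\Delta\ne0$, the $t_r$ can be recovered recursively from $H$. Thus *the coefficients of $H$ generate $\Gamma$*.

**Type I.** Equation (1) gives $[A,A']=[D,D']=0$ and
$$xCA'=(x+1)A'C-AC',\qquad xCD'=(x-1)D'C+DC',\qquad x[D,A']=B'C-BC'.\tag{3}$$
Multiply these five relations on the right by $C^{-1}C'^{-1}$. The first two relations in (3) become
$$xCa'C^{-1}=(x+1)a'-a,\qquad xCd'C^{-1}=(x-1)d'+d.\tag{4}$$
Using (4), the other three become
$$\begin{gathered}(x+1)aa'-(x-1)a'a=a^2+a'^2,\qquad (x-1)dd'-(x+1)d'd=-d^2-d'^2,\\ (x+1)[d,a']=(da-b)-(a'd'-b').\end{gathered}\tag{5}$$

**Type II.** Equation (2) gives
$$x(u+v)CA'=s(x+1)A'C-(sA+xD)C',\qquad (u+v)[A,A']=B'C-BC'.\tag{6}$$
The same manipulation gives
$$x(u+v)Ca'C^{-1}=s(x+1)a'-sa-xd,\tag{7}$$
$$s\big\{(x+1)aa'-(x-1)a'a-a^2-a'^2\big\}=x\big\{(ad-b)-(a'd'-b')\big\}.\tag{8}$$

Put $v=u-1$ in the second relation of (4), or $v=1-u$ in (7), and use the definition of $\Delta$. In both types,
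$$a(u)d(u)-b(u)=H(u-\tfrac12).\tag{9}$$
In type I, setting $x=-1$ in (5) gives $d(u)a(u)-b(u)=H(u+\frac12)$. In type II, setting $s=0$ in (8) shows that $H$ is even.

Let $\operatorname{res}$ denote the coefficient of $y^{-1}$. Define
$$X_{+,r}=\operatorname{res}\,y^ra(y+\tfrac12),\qquad X_{-,r}=\operatorname{res}\,y^rd(y-\tfrac12)\qquad(r\ge0).$$
*In type II only the sign $+$ is used.* By (9) and unitarity, these elements and the $t_r$ generate $R$. For a word $\epsilon=\epsilon_1\cdots\epsilon_m$ in the signs, define a linear map $X_\epsilon:\Gamma[y_1,\dots,y_m]\to R$ by
$$X_\epsilon(y_1^{r_1}\cdots y_m^{r_m}\phi)=X_{\epsilon_1,r_1}\cdots X_{\epsilon_m,r_m}\,\phi\qquad(\phi\in\Gamma).$$

Take residues in $v$ in (4) and (7), noting that $s(x+1)=u^2-(v-1)^2$. This gives
$$C(u)X_\pm(f)C(u)^{-1}=X_\pm(\theta^{\pm1}f),\qquad \theta=\frac{u^e-(y-\frac12)^e}{u^e-(y+\frac12)^e},$$
with $\theta$ expanded in $u^{-1}$. Taking logarithms gives $[t_r,X_\pm(f)]=\pm X_\pm(\gamma_rf)$, where $\gamma_r(y)=(y+\frac12)^{er}-(y-\frac12)^{er}$. Equivalently,
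$$\phi(t)\,X_\pm(f)=X_\pm\big(\phi(t\pm\gamma(y))f\big)\qquad(\phi\in\Gamma).\tag{10}$$
The polynomial $\gamma_r$ has degree $er-1$. The $\gamma_r$ span all polynomials in type I and all odd polynomials in type II.

For $G\in\Gamma[y_1,y_2]$ put $G^*(y_1,y_2)=G(y_2,y_1)$. Take double residues in (5) and (8), using
$$\operatorname{res}_{y_1}\operatorname{res}_{y_2}\frac{H(y_1)-H(y_2)}{y_1-y_2}\,G=-\operatorname{res}H(y)G(y,y)$$
and, in type II, the substitution $y_2\mapsto-y_2$. We obtain
$$X_{\pm\pm}\big((y_1-y_2\pm1)(G+G^*)\big)=0\qquad\text{(I)},\tag{11}$$
$$X_{+-}(G)-X_{-+}(G^*)=\operatorname{res}H(y)G(y,y)\qquad\text{(I)},\tag{12}$$
$$X_{++}\big((y_1-y_2+1)(G+G^*)\big)=2\operatorname{res}\,yH(y)G(-y,y)\qquad\text{(II)}.\tag{13}$$

**Filtration.** Give $X_{\pm,r}$ length $1$ and weight $r+1$. Give $t_r$ length $0$ and weight $er$. Let $F_{m,j}$ be the span of the products of length at most $m$ and weight at most $j$, and set
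$$\operatorname{gr}R=\bigoplus_{m,j} F_{m,j}/(F_{m-1,j}+F_{m,j-1}).$$
The coefficient of $y^{-j}$ in $H$ has weight at most $j$. Also, an antisymmetric polynomial in $y_1,y_2$ is $y_1-y_2$ times a symmetric one. Hence (10)–(13) show that $\operatorname{gr}R$ is commutative.

Call a monomial in the $X_{\pm,r}$ *ordered* if the plus signs come first and the indices weakly decrease within each sign. The ordered monomials therefore span $R$ as a right $\Gamma$-module.

## 3. Every relation gives a relation in $\Gamma$

For a word $\epsilon$ of length $m$, define the ideal
$$J_\epsilon=\{P\in\Gamma[y_1,\dots,y_m]: X_\epsilon(Pq)=0\text{ for all }q\}.$$
For the empty word, $J_\emptyset=\mathfrak a$.

**Lemma 1.** *If the ordered monomials satisfy a nontrivial right $\Gamma$-linear relation in $R$, then some $J_\epsilon$ is nonzero.*

*Proof.* Write the relation as $\sum_\epsilon X_\epsilon(p_\epsilon)=0$, where each word has the form $+^k-^l$ and each $p_\epsilon$ involves only ordered exponents. Fix a longest word $\epsilon=+^k-^l$ with $p=p_\epsilon\neq0$. Let $\Lambda$ be the ring of $S_k\times S_l$-invariants in $\Gamma[y_1,\dots,y_{k+l}]$.

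*Step 1: isolating one word.* By (10), commutation with the $t_r$ allows us to multiply all the arguments in the relation by any polynomial in the power sums $\pi_j=\sum_i\epsilon_iy_i^j$. Here $j\ge0$ is arbitrary in type I and odd in type II.

We use an elementary determinant identity. Let $U$ be a polynomial, and let $q_j$ be the coefficient of $u^{-j-1}$ in $U(u)/\prod_{i=1}^{k'}(u-y_i)$. Partial fractions give $q_j=\sum_i\rho_iy_i^j$ for $j\geq0$, where $\rho_i$ is the residue at $y_i$. Hence $\det(q_{n_\alpha+\beta-1})_{\alpha,\beta=1}^k$ vanishes if $k'<k$. For $k'=k$ it equals
$$\pm\prod_iU(y_i)\cdot\frac{\det(y_i^{n_\alpha})}{\det(y_i^{\beta-1})}.$$
As the integers $n_\alpha\ge0$ vary, the last factor runs through all Schur polynomials.

In type II, apply this to $\prod_i(u+y_i)/(u-y_i)$, whose coefficients are polynomials in the odd $\pi_j$. In type I, first use $\pi_0$ to discard the words with a different value of $k-l$. Then apply the identity to $\prod_i(u-y_i)^{-\epsilon_i}$ with size $k$, and to its inverse with size $l$.

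In both types all other words are annihilated, and we get
$$X_\epsilon(\omega hp)=0\qquad\text{for all }h\in\Lambda.\tag{14}$$
Here $\omega=\prod_{i\le k<j}(y_i-y_j)^2$ in type I and $\omega=\prod_{i,j}(y_i+y_j)$ in type II.

*Step 2: removing the symmetry condition.* We use the shuffle symmetrization of Feigin and Odesskii,
$$\operatorname{Sh}(q)=\sum_{\sigma\in S_k\times S_l}\sigma\Big(q\prod_{i<j,\ \epsilon_i=\epsilon_j}\frac{y_i-y_j-\epsilon_i}{y_i-y_j}\Big).$$
This is a $\Lambda$-linear map into $\Lambda$. Let $\mathcal N$ be the span of the polynomials $(y_i-y_{i+1}+\epsilon_i)G$, where $\epsilon_i=\epsilon_{i+1}$ and $G$ is symmetric in $y_i,y_{i+1}$. Then $\operatorname{Sh}(\mathcal N)=0$, because the summands cancel in pairs.

Modulo $\mathcal N$, transposing adjacent variables of the same sign changes a polynomial by terms of lower degree. So every polynomial is congruent modulo $\mathcal N$ to one with ordered exponents. On polynomials with ordered exponents $\operatorname{Sh}$ is injective, since in top degree it is ordinary symmetrization. Thus $\ker\operatorname{Sh}=\mathcal N$ and $\operatorname{Sh}(p)\ne0$.

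By (11) and (13), $X_\epsilon(\omega\mathcal N)=0$. In type II this uses the vanishing of $\omega$ at $y_i=-y_{i+1}$. For every $q$ we have $\operatorname{Sh}(p)q-\operatorname{Sh}(q)p\in\ker\operatorname{Sh}$. Hence, by (14),
$$X_\epsilon(\omega\operatorname{Sh}(p)q)=X_\epsilon(\omega\operatorname{Sh}(q)p)=0.$$
So $0\ne\omega\operatorname{Sh}(p)\in J_\epsilon$. ∎

**Lemma 2.** *If some $J_\epsilon$ is nonzero, then $\mathfrak a\ne0$.*

*Proof.* Let $0\ne P(t;y_1,\dots,y_m)\in J_\epsilon$ with $m\geq1$, and put $\epsilon^\circ=\epsilon_1\cdots\epsilon_{m-1}$. It suffices to show that $J_{\epsilon^\circ}\neq0$.

In type I put $\eta=-\epsilon_m$ and $\bar y=y$. In type II put $\eta=+$ and $\bar y=-y$. Place a new letter $\eta$, carrying the variable $z$, to the left of $\epsilon$.

Relations (11)–(13) move this letter past $\epsilon_i$ and replace a factor $\mu_i$ of the argument by $\nu_i$, where
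$$(\mu_i,\nu_i)=\begin{cases}(z-y_i+\eta,\ z-y_i-\eta)&\text{if }\epsilon_i=\eta,\\(1,1)&\text{otherwise.}\end{cases}$$
In (12) and (13) there is also a residue term, evaluated at $z=\bar y_i$. For $i<m$ we multiply both $\mu_i$ and $\nu_i$ by $z-\bar y_i$, which removes this term.

Put $P^z=P(t+\eta\gamma(z);y_1,\dots,y_m)$. For $q\in\Gamma[y_1,\dots,y_{m-1}]$ and $j\geq0$ we have
$$X_{\eta\epsilon}\big(q\,y_m^j\,PP^z\mu_1\cdots\mu_m\big)=0,$$
because $P\in J_\epsilon$. Move $\eta$ to the right end. The resulting term $X_{\epsilon\eta}(\cdots)$ also vanishes, since its argument is divisible by $P^z$ and (10) gives
$$X_{\epsilon\eta}\big(P^z\,h(y_1,\dots,y_m)f(z)\big)=X_\epsilon(Ph)X_\eta(f)=0$$
for scalar polynomials $h,f$.

Only the residue term from the last exchange remains, so it is zero too. As $q$ is arbitrary,
$$\operatorname{res}_{y_m}\,y_m^jH(y_m)\widehat P\in J_{\epsilon^\circ}\qquad(j\ge0),\tag{15}$$
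where
$$\widehat P=y_m^{e-1}\,P\cdot P\big(t-\epsilon_m\gamma(y_m);y_1,\dots,y_m\big)\prod_{i<m}\nu_i\big|_{z=\bar y_m}\neq0 .$$
If all the elements (15) were zero, then $H(y_m)\widehat P$ would be a polynomial. The coefficients of $H$ would then lie in a finitely generated field extension of $\mathbb C$. This is impossible, because they generate $\Gamma$. ∎

Lemmas 1 and 2 give the following.

**Proposition 3.** *If $\mathfrak a=0$, the ordered monomials form a right $\Gamma$-basis of $R$. Since they span $\mathcal Y$, the map $\mathcal Y\to R$ is then an isomorphism.*

In type I the polynomial $\gamma_1=1$ is constant, and we need a refinement.

**Lemma 4.** *In type I, if $t_1$ is algebraic in $R$, then $\mathfrak a\cap\mathbb C[t_2,t_3,\dots]\ne0$.*

*Proof.* Let $\phi(t_1)=\prod_i(t_1-c_i)\in\mathfrak a$. By (10), $J_{+^m}$ contains $\phi(t_1)$ and $\phi(t_1+m)$. So it contains $1$ for large $m$.

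Consider the property that $J_{+^m}\not\subset(t_1-c)$ for every $c\in\mathbb C$. We claim that it passes from $m$ to $m-1$. Given $c$, choose $P\in J_{+^m}$ outside both $(t_1-c)$ and $(t_1-c+1)$. Then $\widehat P|_{t_1=c}\ne0$. The coefficients of $H|_{t_1=c}$ generate $\mathbb C[t_2,t_3,\dots]$. As in Lemma 2, some element (15) is therefore nonzero at $t_1=c$, which proves the claim.

So the property holds for $\mathfrak a$. Choose $\phi_i\in\mathfrak a$ with $\psi_i=\phi_i|_{t_1=c_i}\ne0$. Then $\psi_i\in\mathfrak a+(t_1-c_i)$, and hence $0\ne\prod_i\psi_i\in\mathfrak a$. ∎

## 4. Polynomiality

Suppose $\mathfrak a\ne0$. By Lemma 4, there is a minimal algebraically dependent family $\{t_r\}_{r\in S}$ in $R$ that contains an index $r_0$ with $\gamma_{r_0}$ nonconstant. Fix $0\neq\phi\in\mathfrak a\cap\mathbb C[t_r:r\in S]$. By (10),
$$P_\pm(y):=\phi(t\pm\gamma(y))\in J_\pm .$$

**Lemma 5.** *There is a prime ideal $\mathfrak p\supset\mathfrak a$ of $\Gamma$ such that $P_\pm\notin\mathfrak p[y]$.*

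*Proof.* By minimality of $S$, there is a prime $\mathfrak p\supset\mathfrak a$ that contains no nonzero polynomial in the variables $t_r$, $r\in S\setminus\{r_0\}$. Then $\mathfrak p\cap\mathbb C[t_r:r\in S]$ has height one. It is generated by an irreducible polynomial $\psi$ that involves $t_{r_0}$.

Suppose $P_\pm\in\mathfrak p[y]$. Then $\psi(t\mp\gamma(c))$ divides $\phi$ for every $c\in\mathbb C$. These translates of $\psi$ have the same top-degree part, so only finitely many of them are distinct. They depend polynomially on $c$, so they all coincide. Differentiating in $c$ gives
$$\sum_{r\in S}\frac{d\gamma_r}{dy}\,\frac{\partial\psi}{\partial t_r}=0.$$
The nonzero derivatives $d\gamma_r/dy$ have distinct degrees. Hence $\partial\psi/\partial t_{r_0}=0$, a contradiction. ∎

Say that $h\in R((u^{-1}))$ *has a denominator* if $h(u)Q(u)\in R[u]$ for some $Q\in\Gamma[u]\setminus\mathfrak p[u]$. Since $\mathfrak p[u]$ is prime, finitely many such series have a common denominator. The property is preserved by the substitutions $u\mapsto\pm u+c$ and by multiplication by elements of $\mathbb C(u)$.

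**Lemma 6.** *The series $a$, $b$ and $d$ have denominators.*

*Proof.* For $a$ and $d$ this follows from $P_\pm\in J_\pm$, together with unitarity in type II.

The coefficients of $d$ lie in $\Gamma+\sum_rX_{\eta,r}\Gamma$, where $\eta=-$ in type I and $\eta=+$ in type II. In (9) we may first clear the denominator of $d$. So it remains to treat $H$ and the series $a(u)X_{\eta,r}$.

*Type I.* In (12) take $G=y_1^jP_+(y_1)P_-(y_2)$. Both terms on the left vanish, so $HP_+P_-$ is a polynomial.

Now take $G=y_1^jy_2^rP_+(y_1)P_-(y_1)$. Both $X_{-+}(G^*)$ and the right side vanish, so $X_{+-}(G)=0$. This says that $a(y+\frac12)X_{-,r}P_+(y)P_-(y)$ is a polynomial.

*Type II.* Write $P=P_+$. In (13) take $G=y_2^jP(y_1)P(y_2)$. The left side vanishes, so $yH(y)P(y)P(-y)$ is a polynomial.

Now take $G=qP(y_1)P(-y_1)$ with $q$ arbitrary. The right side and the contribution of $G^*$ vanish. Hence
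$$(y_1-y_2+1)P(y_1)P(-y_1)\in J_{++}.$$
Also $P(y_2)\in J_{++}$, and $P(y_1+1)\equiv P(y_2)$ modulo $y_1-y_2+1$. Therefore $P(y_1+1)P(y_1)P(-y_1)\in J_{++}$. This gives a denominator for $a(y+\frac12)X_{+,r}$. ∎

Let $Q$ be a common denominator of $a,b,d$. In type II replace it by $Q(u)Q(-u)$. Put $f=C^{-1}Q\in R((u^{-e}))$. Since $\mathfrak a\subset\mathfrak p$, we have
$$f\ne0,\qquad L(u)f(u)\in\mathrm{Mat}_2(R[u]).\tag{16}$$
The factor $f$ is operator-valued. The next lemma replaces it by a central one.

**Lemma 7.** *If $R$ is prime and (16) holds, then $gL$ is polynomial for some monic $g\in Z((u^{-e}))$.*

*Proof.* Write $L=\sum_rL^{(r)}u^{-r}$ and $M=\sum_{i,j}R[u]L_{ij}(u)$. Take the coefficient of $v^{e-r}$ in (1) or (2). It expresses $[L_{ij}(u),L^{(r)}_{kl}]$ as a $\mathbb C[u]$-linear combination of products, in either order, of an entry of $L(u)$ and an entry of some $L^{(r')}$ with $r'<r$. By induction on $r$, we get $MR\subset M$.

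Since $Mf\subset R[u]$, it follows that
$$L(u)\,\rho\,f(u)\ \text{ is polynomial for every }\rho\in R.\tag{17}$$

We now use Martindale's lemma [BMM, §2.3]: if $\alpha_i,\beta_i\in RZ$, the $\beta_i$ are linearly independent over $Z$, and $\sum_i\alpha_i\rho\beta_i=0$ for all $\rho\in R$, then every $\alpha_i$ is zero. By expanding in a $Z$-basis, any identity $\sum_i\alpha_i\rho\beta_i=0$ valid for all $\rho$ implies $\sum_i\alpha_i\ell(\beta_i)=0$ for every $Z$-linear map $\ell:RZ\to Z$.

Each negative power of $u$ in each entry of (17) gives such an identity, with finitely many terms. Choose $\ell$ equal to $1$ on the leading coefficient of $f$, and put $g=\ell(f)$. ∎

**Proof of Theorem A.** If $\mathfrak a=0$, Proposition 3 gives (a). If $\mathfrak a\ne0$, Lemmas 4–7 give (b).

It remains to see that (b) excludes (a). Under (b), the quantum determinant $g(u+\frac12)g(u-\frac12)\Delta(u)$ of $gL$ is a polynomial. The coefficients of $g$ are obtained recursively as polynomials in its finitely many coefficients. Since $gC$ is also a polynomial, all coefficients of $C$ lie in a finitely generated commutative algebra. So they are algebraically dependent. ∎

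**Proof of Theorem E.** We may take $T=1+O(u^{-1})$ to satisfy (1), with indices from $1$ to $n$. Let $I\ne0$ be a prime ideal and $R$ the quotient. Define the $t_r$ from $C=T_{11}$.

Filter the Yangian by $\deg T^{(r)}_{ij}=2r-1$. By the PBW theorem and (1), the associated graded algebra is $S(\mathfrak{sl}_n[z])$ with its Lie–Poisson bracket. Indeed, the quadratic terms in a commutator of generators have lower degree than the linear ones. So $\operatorname{gr}I$ is a nonzero Poisson ideal.

Take the components of highest polynomial degree of its homogeneous elements. They span a nonzero bihomogeneous ideal, stable under $\mathfrak{sl}_n[z]$, with the same Hilbert series.

The reduction result of [BS, §3] says the following, for $\mathfrak g$ simple and a suitable basis and monomial order. For any nonzero $\mathfrak g[z]$-submodule of $S^m(\mathfrak g[z])$ there is an $n_0$ such that every monomial $(g_1z^{i_1})\cdots(g_mz^{i_m})$ with all $i_k\ge n_0$ is the leading monomial of an element of the submodule.

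The quotient by our ideal is therefore spanned by the monomials with fewer than $m$ such factors. So the dimensions of the filtered pieces of $R$ grow polynomially. Consequently $t_2,t_3,\dots$ are algebraically dependent in $R$, and Lemma 5 applies.

For $i,j\ge2$ the submatrix $\begin{pmatrix}T_{i1}&T_{ij}\\T_{11}&T_{1j}\end{pmatrix}$ satisfies (1). Define $H$ for this submatrix by (9); its coefficients now lie in $R$. The derivations of (10) and (12) are unchanged. The type I proof of Lemma 6 uses only (9), (10) and (12).

Hence every entry of $TC^{-1}$ has a denominator, and (16) holds for $T$. The proof of Lemma 7 does not depend on the size of the matrix, so it gives $g$. ∎

## 5. Polynomial $L$-operators

**Proof of Theorem B.** We construct a spanning set and prove it independent by counting eigenvectors.

*Step 1: a spanning set.* Apply Section 2 to $u^{-eN}L$. The image $\bar\Gamma$ of $\Gamma$ is generated by $t_1,\dots,t_N$, and each later $t_r$ is a polynomial of weight $er$ in these.

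Put $\mathcal G=\operatorname{gr}R/(t_1,t_2,\dots)$, and write $\bar X_{\pm,r}$ for the classes of the currents. Set
$$\bar a(u)=\sum_r\bar X_{+,r}u^{-r-1},\qquad \bar d(u)=\begin{cases}\sum_r\bar X_{-,r}u^{-r-1}&\text{(I)},\\-\bar a(-u)&\text{(II)}.\end{cases}$$
For $j>eN$, the coefficients of $u^{-j}$ in $aC$, $dC$ and $(ad-H(u-\frac12))C$ are scalars. Hence in $\mathcal G$ the coefficients of $u^{-j}$ in $\bar a$, $\bar d$ and $\bar a\bar d$ vanish.

So $\mathcal G$ is a quotient of the following ring $\mathcal G_N$. It has the $2N$ generators $\bar X_{\pm,r}$, $r<eN$. Its $N$ quadratic relations are the coefficients of $u^{-j}$ in $\bar a\bar d$ for $eN<j\le 2eN$, where $j$ is even in type II.

The zero set of these quadrics is a finite union of $N$-dimensional coordinate subspaces. In type I, these are given by $\deg\bar a\le i$ and $\deg\bar d\le N-i$ for $0\le i\le N$, with degrees taken in $u^{-1}$. In type II there is just one, given by $\deg\bar a\le N$.

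The quadrics therefore form a regular sequence. The Hilbert series of $\mathcal G_N$ by length is
$$\frac{(1-q^2)^N}{(1-q)^{2N}}=\Big(\frac{1+q}{1-q}\Big)^N=\sum_{\lambda\in\mathbb Z^N}q^{|\lambda|},\qquad|\lambda|=\sum_i|\lambda_i|.$$

Lift a monomial basis of $\mathcal G_N$ to a set $\mathcal B$ of ordered monomials. By induction on the filtration, $F_{m,j}$ is spanned by the products
$$\mu\, t_1^{k_1}\cdots t_N^{k_N}\qquad(\mu\in\mathcal B)\tag{18}$$
of length at most $m$ and weight at most $j$. The same holds in $\mathcal A_N$. The number of $\mu\in\mathcal B$ of length at most $m$ is $n_m=\#\{\lambda\in\mathbb Z^N:|\lambda|\le m\}$.

*Step 2: a generic eigenvector.* By hypothesis, some minimal prime $\mathfrak q$ of $\bar\Gamma$ contains no $C(c)$ with $c\in\mathbb C$. Let $\mathbb F$ be an algebraic closure of its residue field. Put
$$W=R\otimes_{\bar\Gamma}\mathbb F,\qquad w_0=1\otimes1.$$
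The module $R\otimes_{\bar\Gamma}\bar\Gamma_{\mathfrak q}$ contains $\bar\Gamma_{\mathfrak q}$, and the maximal ideal of $\bar\Gamma_{\mathfrak q}$ is nilpotent. Hence $W\ne0$. Since $w_0$ generates $W$ over $R\otimes_{\mathbb C}\mathbb F$, we have $w_0\ne0$.

Return to the polynomial normalization of $L$. Then
$$C(u)w_0=\prod_{i=1}^N(u^e-\xi_i^e)\,w_0,\qquad \xi_i\in\mathbb F\setminus\mathbb C.$$

*Step 3: shifting.* We apply at this generic point the shift argument of [KK, Theorems 2.1 and 2.2], in the form used in Sklyanin's separation of variables [Sk2].

Let $w\ne0$ be an eigenvector of $C(u)$, and let $\xi\notin\mathbb C$ be a root of its eigenvalue. Put $v=\xi$ in (3) or (6). We see that $A(\xi)w$ is an eigenvector in which one factor $u^e-\xi^e$ of the eigenvalue is replaced by $u^e-(\xi-1)^e$. Similarly, $D(\xi)$ in type I and $A(-\xi)$ in type II replace that factor by $u^e-(\xi+1)^e$.

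These vectors are nonzero. Indeed, (3) and the definition of $\Delta$ give
$$D(\xi-1)A(\xi)w=\Delta(\xi-\tfrac12)w,\qquad A(\xi+1)D(\xi)w=\Delta(\xi+\tfrac12)w\qquad\text{(I)},$$
$$A(1\mp\xi)A(\pm\xi)w=-\Delta(\tfrac12\mp\xi)w\qquad\text{(II)},$$
and all zeros and poles of $\Delta$ lie in $\mathbb C$.

So for each $\lambda\in\mathbb Z^N$ there is a vector $w_\lambda\ne0$ with eigenvalue $\prod_i(u^e-(\xi_i+\lambda_i)^e)$. The coefficients of $A$ and $D$ have length at most one. Hence $w_\lambda$ lies in the $\mathbb F$-span of the vectors $\mu w_0$ with $\mu\in\mathcal B$ of length at most $|\lambda|$.

*Step 4: counting.* A polynomial relation among the $N$ non-leading coefficients of $C$ must hold at every point of $\xi+\mathbb Z^N$. This set is Zariski dense in $\mathbb F^N$, so there is no such relation. Thus $\bar\Gamma$ is a polynomial ring and $\mathfrak q=0$. The $\xi_i$ are then algebraically independent, so the $w_\lambda$ have distinct eigenvalues.

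It follows that the $n_m$ vectors $\mu w_0$ with $\mu$ of length at most $m$ span a space of dimension at least $n_m$. They are therefore linearly independent. Hence the elements (18) form a basis of $R$. As they span $\mathcal A_N$, the map $\mathcal A_N\to R$ is an isomorphism.

The number of elements (18) of weight at most $j$ has order $j^{2N}$, and they are monomials in finitely many generators. This gives $\operatorname{GKdim}R=2N$. ∎

The proof also shows that $\mathcal G=\mathcal G_N$. In case (a) of Theorem A, Proposition 3 shows that $\mathcal G$ is the polynomial ring on all the $\bar X_{\pm,r}$. We call that case $N=\infty$.

**Proof of Corollary C.** We first show that if $C(u)$ is a polynomial, then $L$ has finite rank.

In type I, the three relations (3) show in turn that $A$, $D$ and $B$ are polynomials. In type II, the first relation (6) shows that $sA+xD$ is polynomial in $u$. Hence $A-D$ and $(u-1)A+uD$ are polynomials, and so are $(2u-1)A$ and $(2u-1)D$. The second relation (6) then shows that $(2u-1)B$ is a polynomial.

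Now suppose that case (a) of Theorem A does not hold. Then some rescaling makes $C$ a polynomial. Choose one of least degree. If $C(c)=0$ for some $c\in\mathbb C$, we could divide by $u^e-c^e$ and lower the degree. So every $C(c)$ is nonzero. Since $R$ is a domain, Theorem B applies.

Finally, the ring of differential operators on $V$ has Gelfand–Kirillov dimension $2\dim V$. This excludes case (a) and gives $N\le\dim V$. ∎

## 6. One variable

**Proof of Theorem D.** Let $\Psi$ be the skew field of formal pseudo-differential operators with coefficients meromorphic on a connected open subset of $\mathbb C$.

*The centralizer of a non-scalar element of $\Psi$ is commutative.* For elements of nonzero order this is Schur's theorem; see [Go]. After subtracting a constant, the remaining case is an element of order zero with nonconstant leading coefficient. Comparing leading terms shows that every nonzero element of its centralizer has order zero. A commutator of two such elements has negative order, so it vanishes.

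Next we show that $Z=\mathbb C$. An element of $Z$ is represented by a bimodule map $\zeta:I\to R$ defined on a nonzero ideal $I$. For nonzero $i,j\in I$ we have $\zeta(i)j=i\zeta(j)$. So $c=i^{-1}\zeta(i)=\zeta(j)j^{-1}\in\Psi$ does not depend on $i$ or $j$. The identity $\zeta(\rho j)=\rho\zeta(j)$ shows that $c$ centralizes $R$. Since $R$ is noncommutative, $c\in\mathbb C$.

Corollary C and its proof now give some $N\in\{0,1,\dots,\infty\}$ with $\mathcal G=\mathcal G_N$. If $N=0$ then $R=\mathbb C$. It remains to exclude $2\le N\le\infty$. Normalize $L=K+O(u^{-1})$.

*Type I.* The non-scalar element $t_1$ commutes with $t_2$ and with $X_{+,0}X_{-,0}$. So these two elements commute, and (10) gives
$$X_{+,1}X_{-,0}-X_{+,0}X_{-,1}=0.$$
For $N\ge2$, the only possible relation of $\mathcal G_N$ of weight at most $3$ is $\bar X_{+,1}\bar X_{-,0}+\bar X_{+,0}\bar X_{-,1}$. This is a contradiction.

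*Type II.* Write $X_r=X_{+,r}$. Summing (2) over $i=j$ gives
$$xs\,[\operatorname{tr}L,L']=(2u+1)(L'L-LL').\tag{19}$$
By unitarity, $\operatorname{tr}L=2X_0u^{-1}+O(u^{-2})$. The coefficient of $u$ in (19) therefore gives $[X_0,L']=L'K-KL'$.

Thus the non-scalar element $X_0$ commutes with all coefficients of $\operatorname{tr}L$ and of $\operatorname{tr}KL$. These coefficients must then commute with each other, and (19) gives
$$\operatorname{tr}K(LL'-L'L)=0.$$
The coefficients of $C,A,D,B$ have lengths at most $0,1,1,2$ respectively. Since $K_{21}=1$, the part of length three comes from $AB'+BD'-A'B-B'D$. So in $\mathcal G_N$,
$$(\bar a-\bar d)(u)\,(\bar a\bar d)(v)-(\bar a-\bar d)(v)\,(\bar a\bar d)(u)=0.$$
The coefficient of $u^{-2}v^{-4}$ is
$$2\bar X_1(2\bar X_0\bar X_2-\bar X_1^2)-2\bar X_3\bar X_0^2 .$$
For $N\ge2$ this is a nonzero cubic of weight $6$ in the generators of $\mathcal G_N$. The defining quadrics have weight at least $6$, so every cubic in their ideal has weight at least $7$. This is a contradiction.

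Hence $N=1$ in both types, and $R\cong\mathcal A_1$. ∎

## 7. Two questions from [KK]

We use the notation of [KK, §6].

**Injectivity (Remark 6.1 of [KK]).** The authors ask whether their homomorphism $\mathcal A\to U(\mathfrak e(3))$ is injective. It is.

Give $A_1$ and $\delta$ weight $1$, and give $A_0,B_0,C_0$ weight $2$. Every defining commutator lowers weight, so the ordered monomials in these five generators span $\mathcal A$. The images of the generators have symbols
$$p_3,\qquad -p_+p_-,\qquad \tfrac12(p_+j_--p_-j_+),\qquad -j_+j_--j_3^2,\qquad -\big(\tfrac12(p_+j_-+p_-j_+)+p_3j_3\big)j_3 .$$
The first two are algebraically independent and do not involve the $j$'s. At $p_\pm=1$, $p_3=0$, $j_\mp=\sigma\pm\tau$, the last three become $\tau$, $\tau^2-\sigma^2-j_3^2$ and $-\sigma j_3$, whose Jacobian is nonzero. So all five symbols are algebraically independent, and the images of the ordered monomials are linearly independent.

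**The case $\alpha\neq0$ (Remark 6.4 of [KK]).** With $\gamma=1$, conjugation of $L$ by $\begin{pmatrix}1&-\alpha\\0&1\end{pmatrix}$ preserves (II), unitarity and rank. It changes the leading matrix by
$$\begin{pmatrix}\alpha&\beta\\1&-\alpha\end{pmatrix}\longmapsto\begin{pmatrix}0&\beta+\alpha^2\\1&0\end{pmatrix}.$$
So the algebra with parameters $(\alpha,\beta)$ is isomorphic to the one with parameters $(0,\beta+\alpha^2)$. The case left open thus reduces to the $\mathfrak o(4)$ and $\mathfrak e(3)$ cases of [KK].
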